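\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Bn}{\mathbb B^n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tm}{\widetilde m}
\newcommand{\eps}{\varepsilon}

\title{\large\bfseries A Short Proof of Attainment of Poincar\'e--Sobolev Levels\\
for Fractional GJMS Operators on Hyperbolic Space}
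\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
H.~Chen and R.~Chen proved that the Brezis--Nirenberg problems for the
fractional GJMS operator $\cP_s$ on $\Hn$ and for its companion $\tP_s$ have
nontrivial solutions for parameters up to and including the bottom of the
spectrum, for every subcritical exponent and, under a strict-gap condition, for
the critical one. We give a simpler proof. One integration by parts along
vertical geodesics, applied to the heat flow of a function, yields both the
Poincar\'e--Sobolev inequality and the nonvanishing of minimizing sequences. One
convexity estimate yields both the limiting equation and the strict gap.

The proof needs no Helgason--Fourier analysis, Rellich theorem, Brezis--Lieb
lemma or expansion of bubbles. It also gives slightly more: for $0<s\le n/4$ the
strict-gap region of $\cP_s$ is exactly $(0,\infty)$.

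\tableofcontents

\section{Introduction and Main Results}

This paper concerns the existence of minimizers for the Poincar\'e--Sobolev levels
\begin{equation}\label{level}
H_q(\lambda):=\inf_{u\in C_c^\infty(\Hn)\setminus\{0\}}
\frac{\cE_\lambda(u)}{\|u\|_q^2},
\qquad
\cE_\lambda(u):=\int_{\Hn}\bigl(u\,Tu-\lambda u^2\bigr)\,dV,
\end{equation}
where $n\ge2$, $0<s<\frac n2$, $2<q\le 2_s^*:=\frac{2n}{n-2s}$ and $\lambda\in\R$.
Functions are real valued. Put $\rho:=\frac{n-1}2$ and
$\cA:=\sqrt{-\Delta_{\Hn}-\rho^2}$. Throughout, $T=m(\cA)$ is either of the
operators $\cP_s=m_s(\cA)$ and $\tP_s=\tm_s(\cA)$ of Lu and Yang \cite{LY}, where
\[
m_s(\beta):=2^{2s}\,
\frac{\bigl|\Gamma\bigl(\frac{3+2s}4+\frac i2\beta\bigr)\bigr|^2}
     {\bigl|\Gamma\bigl(\frac{3-2s}4+\frac i2\beta\bigr)\bigr|^2},
\qquad
\tm_s(\beta):=\frac{\bigl|\Gamma\bigl(s+\frac12+i\beta\bigr)\bigr|^2}
                   {\bigl|\Gamma\bigl(\frac12+i\beta\bigr)\bigr|^2},
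\qquad \beta\ge0 .
\]
The bottom of the spectrum of $T$ is $b:=m(0)\ge0$; see Lemma~\ref{lem:symbol}.

For $\lambda\le b$, let $\cH_\lambda$ be the completion of $C_c^\infty(\Hn)$ for
$\|u\|_\lambda:=\cE_\lambda(u)^{1/2}$. A weak solution of the Brezis--Nirenberg
problem
\begin{equation}\label{BN}
Tu=\lambda u+|u|^{q-2}u\quad\text{in }\Hn
\end{equation}
is an element $u\in\cH_\lambda$ with
$\langle u,\varphi\rangle_\lambda=\int|u|^{q-2}u\varphi\,dV$ for all
$\varphi\in\cH_\lambda$. We write $H:=H_{2_s^*}$ for the critical level, $S$ for
the sharp Euclidean Sobolev constant of order $s$, and
\[
\cG:=\{\lambda\in\R:\ H(\lambda)<H(0)\}
\]
for the strict-gap region.

\subsection{The Euclidean and Integer-Order Cases}

On a bounded Euclidean domain, Brezis and Nirenberg \cite{BN} solved the critical
problem for $s=1$ by showing that its level lies strictly below $S$. Servadei and
Valdinoci \cite{SV} treated $0<s<1$. On $\Hn$, the case $s=1$ is due to Mancini
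and Sandeep \cite{MS}. For integers $s\ge2$, Li, Lu and Yang \cite{LLY} obtained
solutions below the spectral bottom. Lu and Tao \cite{LT} reached the bottom by
duality, rearrangement and concentration-compactness. Hua, Li and Tao \cite{HLT}
studied the integer-order problem on $\Hn\times\mathbb S^m$ by a profile
decomposition.

\subsection{The Fractional Case}

Lu and Yang \cite{LY} proved that $H_q(b)>0$ for both operators, using
Helgason--Fourier analysis. For the related operator $(-\Delta_{\Hn})^s$ with
$0<s<1$, Bruno and Papageorgiou \cite{BP} obtained the corresponding inequality
and subcritical solutions, using the Kunze--Stein phenomenon and a compact
embedding for radial functions. The existence theorem for \eqref{BN} is due to
H.~Chen and R.~Chen \cite[Theorems 1.7 and 1.8]{CC}, and theirs is the shortest
proof known to us.

We begin with the comparison between $H$ and $S$.

\begin{theorem}\label{thm:gap}
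For every $\lambda\in\R$ we have $H(\lambda)\le S$. If $s\le\frac n4$, then
$H(\lambda)<S$ for every $\lambda>0$.
\end{theorem}

The next theorem describes the function $H$.

\begin{theorem}\label{thm:levels}
The following statements hold.
\begin{enumerate}
\item[(i)] $H(\lambda)=-\infty$ for $\lambda>b$.
\item[(ii)] If $\lambda\le b$ and $H(\lambda)<S$, then $H(\mu)<H(\lambda)$ for
all $\mu>\lambda$.
\item[(iii)] If $s\le\frac n4$, then $\cG=(0,\infty)$.
\item[(iv)] Let $T=\tP_s$, or let $T=\cP_s$ with $\sin\pi s\ge0$. For
$\lambda\le0$, the level $H(\lambda)$ equals $S$ and is not attained.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\lambda\le b$, and assume one of the following:
\begin{enumerate}
\item[(i)] (Subcritical case) $2<q<2_s^*$.
\item[(ii)] (Critical case) $q=2_s^*$ and $H(\lambda)<S$.
\end{enumerate}
Then $H_q(\lambda)$ is positive and is attained in $\cH_\lambda$, and \eqref{BN}
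has a nontrivial weak solution. Every minimizing sequence normalized in $L^q$ has
a subsequence that converges in $\cH_\lambda$ after composition with isometries.
\end{theorem}

\begin{remark}
(a) By Theorem~\ref{thm:gap}, every $\lambda\in\cG$ satisfies
$H(\lambda)<H(0)\le S$. Hence Theorem~\ref{thm:main} and
Theorem~\ref{thm:levels}(iii) contain \cite[Theorems 1.7 and 1.8]{CC} in full,
with $q=p+1$.

(b) For $\cP_s$ with noninteger $s\le\frac n4$, the explicit existence range in
\cite{CC} is $(b_s,b]$, where $b_s=\frac{\sin\pi s}{\pi}\Gamma(s+\frac12)^2$, and
it requires $\sin\pi s>0$. We obtain $(0,b]$ with no sign condition.

(c) The three theorems also recover the statements on levels and Hardy
coefficients in \cite[Theorems 1.3--1.6]{CC}. For $s>\frac n4$, the thresholds in
those statements may be taken equal to the spectral bottoms, by
Theorem~\ref{thm:levels}(i). The one further input is the identity $H(b)=S$ for
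$n\ge3$ and $s\ge\frac{n-1}2$. It is quoted in \cite{CC} from \cite{LY}, and we
neither use nor reprove it.
\end{remark}

\noindent\textbf{Comments on the proof.}
When $\lambda=b$, the energy does not bound the $L^2$ norm. We handle this with
the inequality
\begin{equation}\label{key}
\int_{\Hn}|w|^q\,dV\le\Bigl(\frac q{\rho(q-2)}\Bigr)^2\|w\|_\infty^{q-2}
\int_{\Hn}\bigl(|\nabla w|^2-\rho^2w^2\bigr)\,dV,\qquad q>2,
\end{equation}
which takes one integration by parts. From \cite{CC} we keep the plan of
separating low and high frequencies and recentering where the low part is large.
The remaining ingredients change as follows.
\begin{itemize}
\item In \cite{CC}, the Poincar\'e--Sobolev inequalities of \cite{LY} are quoted,
and nonvanishing is deduced from them. Here both come from \eqref{key}.
\item The low part is $e^{-t\cA^2}u$, whose point values are continuous on $L^q$
by H\"older's inequality. This removes the Helgason transform, the
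$c$-function, the local regularity result \cite[Lemma 4.4]{CC} and Rellich's
theorem.
\item The two-line Lemma~\ref{lem:deficit} replaces the Brezis--Lieb lemma.
Together with an inversion, it also replaces the bubble expansions and the case
analysis of \cite[Section 3]{CC}.
\item Theorem~\ref{thm:levels}(i) needs no off-diagonal kernel estimates.
\end{itemize}

Several of these devices have a history. Integrating along a field of geodesics
is the classical way to bound the spectrum in negative curvature
\cite{McK,Yau}. We have not found \eqref{key} in the literature, but Frank and
Loss \cite[Proposition 2.1]{FL1} prove a one-dimensional inequality in the same
spirit. Refined Sobolev inequalities involving the heat flow go back to
\cite{GMO,Led}; see \cite{Fr} for their use in finding optimizers. Local
convergence is obtained from the heat flow in \cite[Theorem 8.6]{LL}, and an
approximate Euler--Lagrange equation is used for existence in \cite{FL2}.
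Truncated bubbles are the test functions of \cite{BN}.

Section~2 lists the facts we quote and proves two elementary lemmas. Section~3
proves Theorem~\ref{thm:gap}. Section~4 proves \eqref{key},
Theorem~\ref{thm:main} and Theorem~\ref{thm:levels}.

\section{Analytic Preliminaries}

\subsection{The Two Models and the Heat Semigroup}

In the half-space model $\{x_1>0\}$, the metric is $x_1^{-2}dx^2$ and
$dV=x_1^{-n}dx$. In the ball model $\Bn$, the metric is $\phi^2dx^2$ and
$dV=\phi^ndx$, where $\phi(x):=2/(1-|x|^2)$. We fix a point $o\in\Hn$.

We use the following standard facts; see \cite{An,DM,He}. The operator $\cA$ has
spectrum $[0,\infty)$ and no eigenvalues, and its functions commute with
isometries. For $\sigma\ge0$, the space $C_c^\infty(\Hn)$ is dense in
$H^\sigma(\Hn)$, the domain of $(1+\cA^2)^{\sigma/2}$. For $t>0$, the operator
\[
E_t:=e^{-t\cA^2}=e^{t\rho^2}e^{t\Delta_{\Hn}}
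\]
has a smooth positive kernel $k_t(x,y)$ that depends only on $d(x,y)$, and
$k_t(x,\cdot)\in L^1\cap L^\infty$. Consequently $E_t$ acts boundedly on $L^q$ for
$1\le q<\infty$, and
\begin{equation}\label{point}
|E_tu(x)|\le C_{t,q}\|u\|_q\qquad\text{for all }x\in\Hn .
\end{equation}

\subsection{The Multipliers and the Sharp Sobolev Inequality}

The duplication and reflection formulas for $\Gamma$ give the identity
\cite{LY}
\begin{equation}\label{relation}
m_s(\beta)=\tm_s(\beta)+\frac{\sin\pi s}\pi\,
\bigl|\Gamma\bigl(s+\tfrac12+i\beta\bigr)\bigr|^2 .
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $m\in\{m_s,\tm_s\}$. Then $m$ is continuous, and
\begin{enumerate}
\item[(i)] $\tm_s(\beta)\asymp(1+\beta^2)^s$, and $m(\beta)-\tm_s(\beta)\to0$ as
$\beta\to\infty$;
\item[(ii)] $m(\beta)-m(0)\ge c\min\{\beta^2,1\}$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{relation} and Stirling's formula
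$|\Gamma(\sigma+i\beta)|^2\sim2\pi\beta^{2\sigma-1}e^{-\pi\beta}$.

For (ii), let $(\alpha,y)$ be $(\frac{3+2s}4,\frac\beta2)$ or
$(s+\frac12,\beta)$, so that $2\alpha>s$. By Gauss's product formula, $m$ is a
positive multiple of
\[
\Bigl|\frac{\Gamma(\alpha+iy)}{\Gamma(\alpha-s+iy)}\Bigr|^2
=\lim_{N\to\infty}N^{2s}\prod_{k=0}^NF_k(y),
\qquad
F_k(y):=1-\frac{s(2\alpha-s+2k)}{(\alpha+k)^2+y^2}\ge0 .
\]
Each $F_k$ is increasing, with $F_k(y)-F_k(0)\ge c_k\min\{y^2,1\}$ and $c_k>0$.
At most one of them vanishes at $0$. Let $l$ be its index, or $l=0$ if there is
none. Then $m=F_lR$ with $R$ nondecreasing, and $R(0)>0$ because the zeros of
$1/\Gamma$ are simple. Hence $m(\beta)-m(0)\ge R(0)\bigl(F_l(y)-F_l(0)\bigr)$.
\end{proof}

Let $\dot H^s\subset L^{2_s^*}(\R^n)$ be the completion of $C_c^\infty(\R^n)$ for
the norm $\|(-\Delta)^{s/2}w\|_2$. Lieb's theorem \cite{Lieb}, in its dual form
\cite{CT}, states that
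\begin{equation}\label{lieb}
\delta_0(w):=\|w\|_{\dot H^s}^2-S\|w\|_{2_s^*}^2\ge0\qquad\text{for }w\in\dot H^s,
\end{equation}
with equality exactly for the multiples of translates of
\[
V_\eps(x):=(\eps^2+|x|^2)^{-\frac{n-2s}2},\qquad\eps>0 .
\]
The Kelvin transform $w\mapsto|x|^{2s-n}w(x/|x|^2)$ is an isometry of $\dot H^s$.
This is the dual form of the conformal invariance of the
Hardy--Littlewood--Sobolev functional \cite[Chapter 4]{LL}.

Finally we need the conformal covariance of $\tP_s$ \cite[Theorem 1.7]{LY}, which
is the only result we import from that paper. For $u\in C_c^\infty(\Bn)$, let
$w:=\phi^{\frac n2-s}u$, extended by zero to $\R^n$. Then
\begin{equation}\label{conf}
\langle\tP_su,u\rangle=\|w\|_{\dot H^s}^2,\qquad
\|u\|_{2_s^*}=\|w\|_{L^{2_s^*}(\R^n)},\qquad
\|u\|_2^2=\int_{\Bn}\phi^{2s}w^2\,dx,
\end{equation}
where the last two identities are immediate from $dV=\phi^ndx$. By \eqref{lieb},
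Lemma~\ref{lem:symbol}(i) and density,
\begin{equation}\label{sob}
S\|u\|_{2_s^*}^2\le\|\tP_s^{1/2}u\|_2^2\qquad\text{for }u\in H^s(\Hn).
\end{equation}

\subsection{A Deficit Estimate}

\begin{lemma}\label{lem:deficit}
Let $X$ be a real Hilbert space embedded in $L^q$, $q>2$. Let $K>0$ be such that
$\delta(u):=\|u\|_X^2-K\|u\|_q^2\ge0$ on $X$. If $u,\varphi\in X$, $\|u\|_q=1$ and
$\tau\in\R$, then
\begin{equation}\label{deficit}
0\le\delta(u+\tau\varphi)\le\delta(u)
+2\tau\Bigl(\langle u,\varphi\rangle_X-K\int|u|^{q-2}u\varphi\Bigr)
+\tau^2\|\varphi\|_X^2 .
\end{equation}
In particular, if $U\ne0$ and $\delta(U)=0$, then
$\delta(U+\varphi)\le\|\varphi\|_X^2$ for all $\varphi\in X$.
\end{lemma}

\begin{proof}
With $y:=\tau\int|u|^{q-2}u\varphi$, H\"older's inequality gives
$\|u+\tau\varphi\|_q^2\ge(1+y)^2\ge1+2y$. Expanding $\|u+\tau\varphi\|_X^2$ proves
\eqref{deficit}. If $\delta(u)=0$, the coefficient of $\tau$ must vanish. The last
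assertion follows by taking $\tau=1$ and using homogeneity.
\end{proof}

\section{The Strict Gap}

\subsection{Truncated Bubbles}

Fix $\eta\in C_c^\infty(\Bn)$ with $\eta=1$ near the origin, and set
$u_\eps:=\phi^{s-\frac n2}\eta V_\eps\in C_c^\infty(\Bn)$. The bubbles are
deliberately left unnormalized.

\begin{proposition}\label{prop:bubble}
There is a constant $C$ such that, for $0<\eps\le1$,
\[
\langle\tP_su_\eps,u_\eps\rangle-S\|u_\eps\|_{2_s^*}^2\le C,
\qquad\|u_\eps\|_1\le C .
\]
If $s\le\frac n4$, then $\|u_\eps\|_2\to\infty$ as $\eps\to0$.
\end{proposition}

\begin{proof}
By \eqref{conf}, the first quantity is $\delta_0(\eta V_\eps)$. Since
$\delta_0(V_\eps)=0$, Lemma~\ref{lem:deficit} bounds it by
$\|(1-\eta)V_\eps\|_{\dot H^s}^2$. The Kelvin transform of $(1-\eta)V_\eps$ is
\[
\zeta(x)\,(1+\eps^2|x|^2)^{-\frac{n-2s}2},\qquad\zeta(x):=1-\eta(x/|x|^2).
\]
Here $\zeta\in C_c^\infty(\R^n)$, because it equals $1$ on the unit ball and
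vanishes for large $|x|$. These functions have a common compact support and
derivatives bounded uniformly in $\eps$, so they are bounded in $\dot H^s$.

As $\eps$ decreases to $0$, $V_\eps$ increases to $|x|^{2s-n}$. This function is
locally integrable, which bounds $\|u_\eps\|_1$. If $n\ge4s$, it is not square
integrable near $0$, so $\|u_\eps\|_2\to\infty$ by monotone convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $w\in C_c^\infty(\R^n)\setminus\{0\}$ and $w_R(x):=R^{\frac{n-2s}2}w(Rx)$. As
$R\to\infty$, the support of $w_R$ shrinks to the origin and $\|w_R\|_2\to0$,
while its $\dot H^s$ and $L^{2_s^*}$ norms stay fixed. The operator
$T-\lambda-\tP_s$ is bounded on $L^2$ by Lemma~\ref{lem:symbol}(i). Testing with
$\phi^{s-\frac n2}w_R$ and using \eqref{conf}, we get
$H(\lambda)\le\|w\|_{\dot H^s}^2/\|w\|_{2_s^*}^2$. Hence $H(\lambda)\le S$.

Now let $s\le\frac n4$ and $\lambda>0$. Since $m-\tm_s$ is continuous and tends to
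$0$, we have $m(\beta)-\tm_s(\beta)\le\frac\lambda2+Ce^{-\beta^2}$ for some $C$.
Also $\langle E_1u,u\rangle\le C\|u\|_1^2$ by \eqref{point}.
Proposition~\ref{prop:bubble} therefore gives
\[
\cE_\lambda(u_\eps)-S\|u_\eps\|_{2_s^*}^2
\le C+C\|u_\eps\|_1^2-\frac\lambda2\|u_\eps\|_2^2\longrightarrow-\infty
\qquad\text{as }\eps\to0 .
\]
Thus $H(\lambda)<S$.\qed

\section{The Brezis--Nirenberg Problems}

\subsection{A Refined Inequality and the Energy Space}

\begin{lemma}\label{lem:key}
Inequality \eqref{key} holds for every $q>2$ and every smooth
$w\in H^1(\Hn)\cap L^\infty(\Hn)$.
\end{lemma}

\begin{proof}
Suppose first that $w$ has compact support. In the half-space model,
$D:=x_1\partial_{x_1}$ is a unit vector field. For $r\ge2$, integration by parts
in $x_1$ gives
\[
\int|w|^{r-2}w\,Dw\,dV=\frac1r\int x_1^{1-n}\,\partial_{x_1}|w|^r\,dx
=\frac{2\rho}r\int|w|^r\,dV .
\]
Taking $r=2$, we obtain
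\[
\|\rho w-Dw\|_2^2=\|Dw\|_2^2-\rho^2\|w\|_2^2
\le\|\nabla w\|_2^2-\rho^2\|w\|_2^2=\|\cA w\|_2^2 .
\]
Taking $r=q$ and using the Cauchy--Schwarz inequality, we obtain
\[
\rho\Bigl(1-\frac2q\Bigr)\|w\|_q^q=\int|w|^{q-2}w\,(\rho w-Dw)\,dV
\le\|w\|_\infty^{\frac q2-1}\,\|w\|_q^{\frac q2}\,\|\cA w\|_2 .
\]
Dividing by $\|w\|_q^{q/2}$ and squaring gives \eqref{key}. For general $w$, apply
this to $\chi_kw$, where the cutoffs $0\le\chi_k\le1$ increase to $1$ and
$\|\nabla\chi_k\|_\infty\to0$. Then $\chi_kw\to w$ in $H^1$, and Fatou's lemma
concludes.
\end{proof}

For the rest of this subsection, fix $\lambda\le b$ and $2<q\le2_s^*$.

\begin{proposition}\label{prop:refined}
For every $t>0$ there are constants $\omega_t,\gamma_t,C_t$ such that, for
$u\in C_c^\infty(\Hn)$,
\begin{align}
\|u-E_tu\|_2&\le\omega_t\|u\|_\lambda,\label{approx}\\
\|u\|_q&\le\gamma_t\|u\|_\lambda
+C_t\,\|E_tu\|_\infty^{1-\frac2q}\,\|u\|_\lambda^{\frac2q}.\label{refined}
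\end{align}
As $t\to0$, we have $\omega_t\to0$. Moreover $\gamma_t\to0$ if $q<2_s^*$, and
$\gamma_t\to S^{-1/2}$ if $q=2_s^*$.
\end{proposition}

\begin{proof}
Put $a:=m-\lambda$. By Lemma~\ref{lem:symbol}, $a(\beta)\ge c\min\{\beta^2,1\}$,
while $a\to\infty$ and $\tm_s/a\to1$ as $\beta\to\infty$. Define
\[
\psi_t(\beta):=\frac{1-e^{-t\beta^2}}{\sqrt{a(\beta)}},\quad\psi_t(0):=0,
\qquad
\omega_t:=\sup\psi_t,\qquad\kappa_t:=\sup\psi_t\sqrt{\tm_s}.
\]
We have $\psi_t\le C_Rt$ on each interval $[0,R]$, and $\psi_t\le a^{-1/2}$ with
$\psi_t\sqrt a\to1$ at infinity. Hence $\omega_t$ and $\kappa_t$ are finite, and
$\omega_t\to0$ and $\kappa_t\to1$ as $t\to0$.

Let $g:=a(\cA)^{1/2}u$, so that $\|g\|_2=\|u\|_\lambda$ and
$h:=u-E_tu=\psi_t(\cA)g\in H^s(\Hn)$. The spectral theorem gives \eqref{approx}.
Together with \eqref{sob}, it also gives
$\|h\|_{2_s^*}\le S^{-1/2}\kappa_t\|u\|_\lambda$. Write
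$\frac1q=\frac\theta2+\frac{1-\theta}{2_s^*}$, where $\theta\in[0,1)$ vanishes
only for $q=2_s^*$. By H\"older's inequality,
\[
\|h\|_q\le\gamma_t\|u\|_\lambda,\qquad
\gamma_t:=\omega_t^{\theta}\,(S^{-1/2}\kappa_t)^{1-\theta},
\]
and $\gamma_t$ has the stated limits.

Finally $\beta^2e^{-2t\beta^2}\le C_ta(\beta)$, so
$\|\cA E_tu\|_2^2\le C_t\|u\|_\lambda^2$. Lemma~\ref{lem:key}, applied to
$w=E_tu$, bounds $\|E_tu\|_q$ by the last term of \eqref{refined}. The triangle
inequality for $u=h+E_tu$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:embed}
We have $H_q(\lambda)>0$. The space $\cH_\lambda$ is a Hilbert space embedded in
$L^q(\Hn)$, and \eqref{approx} and \eqref{refined} hold for all $u\in\cH_\lambda$.
\end{corollary}

\begin{proof}
Let $u\in C_c^\infty(\Hn)\setminus\{0\}$. By \eqref{refined}, $\|u\|_\lambda>0$.
By \eqref{refined} and \eqref{point}, the ratio $x:=\|u\|_q/\|u\|_\lambda$
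satisfies $x\le\gamma_1+Cx^{1-2/q}$. So $x$ is bounded independently of $u$, that
is, $H_q(\lambda)>0$.

The resulting map $\cH_\lambda\to L^q$ is injective. Indeed, suppose that
$u_k\in C_c^\infty$, that $a(\cA)^{1/2}u_k\to g$ in $L^2$, and that $u_k\to0$ in
$L^q$. Then $u_k-E_1u_k$ tends to $\psi_1(\cA)g$ in $L^2$ and to $0$ in $L^q$.
Since $\psi_1>0$ on $(0,\infty)$ and $\ker\cA=\{0\}$, we get $g=0$.

The two inequalities extend by density, using \eqref{point} and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $K:=H_q(\lambda)>0$. Let $u_j\in\cH_\lambda$ satisfy $\|u_j\|_q=1$ and
$\|u_j\|_\lambda^2\to K$.

\smallskip\noindent\textbf{Step 1: A nonzero weak limit.}
In both cases of the theorem, Proposition~\ref{prop:refined} provides $t>0$ with
$\gamma_t\sqrt K<1$. Then \eqref{refined} forces
$\liminf_j\|E_tu_j\|_\infty>0$. After composing $u_j$ with isometries and passing
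to a subsequence, we may assume that $|E_tu_j(o)|\ge c>0$ and that
$u_j\rightharpoonup v$ in $\cH_\lambda$, hence in $L^q$. By \eqref{point},
$|E_tv(o)|\ge c$. Thus $v\ne0$, and $\|v\|_q\le1$.

\smallskip\noindent\textbf{Step 2: Convergence of the nonlinearity.}
For each $\sigma>0$, \eqref{point} shows that $E_\sigma(u_j-v)\to0$ pointwise and
boundedly. So on any ball $B$, \eqref{approx} gives
\[
\limsup_{j\to\infty}\|u_j-v\|_{L^2(B)}\le\omega_\sigma\sup_j\|u_j-v\|_\lambda .
\]
Letting $\sigma\to0$, we find that $u_j\to v$ in $L^2_{\rm loc}$, and almost
everywhere along a subsequence. The functions $|u_j|^{q-2}u_j$ are bounded in
$L^{q/(q-1)}$, so they converge weakly there to $|v|^{q-2}v$.

\smallskip\noindent\textbf{Step 3: The equation and minimality.}
Apply \eqref{deficit} with $X=\cH_\lambda$ and $u=u_j$, and let $j\to\infty$.
Since $\delta(u_j)\to0$,
\[
0\le2\tau\Bigl(\langle v,\varphi\rangle_\lambda
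-K\int|v|^{q-2}v\varphi\,dV\Bigr)+\tau^2\|\varphi\|_\lambda^2
\qquad\text{for all }\tau\in\R,\ \varphi\in\cH_\lambda .
\]
The coefficient of $\tau$ therefore vanishes, so $K^{1/(q-2)}v$ is a nontrivial
weak solution of \eqref{BN}. Taking $\varphi=v$ gives
\[
K\|v\|_q^2\le\|v\|_\lambda^2=K\|v\|_q^q .
\]
As $q>2$ and $0<\|v\|_q\le1$, we conclude that $\|v\|_q=1$ and
$\|v\|_\lambda^2=K$. So $v$ is a minimizer. Since
$\|u_j\|_\lambda\to\|v\|_\lambda$, the convergence is strong.\qed

\subsection{Proof of Theorem~\ref{thm:levels}}

(i) Let $\lambda>b$. Then $H(\lambda)<0$, because $b=\inf\sigma(T)$ and
$C_c^\infty$ is dense in the form domain $H^s(\Hn)$. Given
$u\in C_c^\infty(\Hn)\setminus\{0\}$, choose isometric copies $u_k$ of $u$ whose
supports leave every compact set. Since $(T-\lambda)u\in L^2$, we have
$\langle(T-\lambda)u,u_k\rangle\to0$. Hence the quotient \eqref{level} of $u+u_k$
tends to $2^{2s/n}$ times that of $u$. It follows that
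$H(\lambda)\le2^{2s/n}H(\lambda)$, which is impossible for a finite negative
number.

(ii) We have $H(\lambda)>0$, so by (i) we may assume $\lambda<\mu\le b$. Then
$(b-\lambda)\|u\|_2^2\le\|u\|_\lambda^2$, so $\cE_\mu$ is continuous on
$\cH_\lambda$. Theorem~\ref{thm:main} gives a minimizer $v$ for $H(\lambda)$ with
$\|v\|_{2_s^*}=1$. Therefore
$H(\mu)\le H(\lambda)-(\mu-\lambda)\|v\|_2^2<H(\lambda)$.

(iii) Since $H$ is nonincreasing, $\cG\subset(0,\infty)$. The reverse inclusion
follows from Theorem~\ref{thm:gap} if $H(0)=S$, and from (ii) if $H(0)<S$.

(iv) By \eqref{relation}, $T-\lambda\ge\tP_s$. So $H(\lambda)=S$, by \eqref{sob}
and Theorem~\ref{thm:gap}. By \eqref{conf} and density, the map
$u\mapsto\phi^{\frac n2-s}u$, with extension by zero, is a contraction from
$\cH_\lambda$ to $\dot H^s$ that preserves the $L^{2_s^*}$ norm. A minimizer would
thus give a nonzero optimizer of \eqref{lieb} vanishing outside $\Bn$. No such
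optimizer exists.\qed

\begin{thebibliography}{99}\small

\bibitem{An} J.-P. Anker, Sharp estimates for some functions of the Laplacian on
noncompact symmetric spaces, \emph{Duke Math. J.} 65 (1992), 257--297.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic
equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36
(1983), 437--477.

\bibitem{BP} T. Bruno and E. Papageorgiou, Blow-up exponents and a semilinear
elliptic equation for the fractional Laplacian on hyperbolic spaces,
arXiv:2509.12349.

\bibitem{CC} H. Chen and R. Chen, On Poincar\'e--Sobolev levels for fractional
GJMS operators on hyperbolic space, arXiv:2602.03299.

\bibitem{CT} A. Cotsiolis and N. K. Tavoularis, Best constants for Sobolev
inequalities for higher order fractional derivatives, \emph{J. Math. Anal. Appl.}
295 (2004), 225--236.

\bibitem{DM} E. B. Davies and N. Mandouvalos, Heat kernel bounds on hyperbolic
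space and Kleinian groups, \emph{Proc. London Math. Soc.} 57 (1988), 182--208.

\bibitem{Fr} R. L. Frank, The sharp Sobolev inequality and its stability: an
introduction, arXiv:2304.03115.

\bibitem{FL1} R. L. Frank and M. Loss, Hardy--Sobolev--Maz'ya inequalities for
arbitrary domains, \emph{J. Math. Pures Appl.} 97 (2012), 39--54.

\bibitem{FL2} R. L. Frank and M. Loss, Existence of optimizers in a Sobolev
inequality for vector fields, arXiv:2107.06450.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev
pr\'ecis\'ees, \emph{S\'eminaire EDP, \'Ecole Polytechnique} (1996--1997), Exp.~IV.

\bibitem{He} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed.,
Amer. Math. Soc., 2008.

\bibitem{HLT} Q. Hua, J. Li and C. Tao, Critical GJMS equations on
$\mathbb H^n\times\mathbb S^m$, arXiv:2607.21451.

\bibitem{Led} M. Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res.
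Lett.} 10 (2003), 659--669.

\bibitem{LLY} J. Li, G. Lu and Q. Yang, Higher order Brezis--Nirenberg problem on
hyperbolic spaces: existence, nonexistence and symmetry of solutions, \emph{Adv.
Math.} 399 (2022), Art.~108259.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
2001.

\bibitem{LT} G. Lu and C. Tao, Existence and symmetry of extremals for the high
order Hardy--Sobolev--Maz'ya inequalities, arXiv:2602.05203.

\bibitem{LY} G. Lu and Q. Yang, Explicit formulas of fractional GJMS operators on
hyperbolic spaces and sharp fractional Poincar\'e--Sobolev and
Hardy--Sobolev--Maz'ya inequalities, arXiv:2310.15973.

\bibitem{MS} G. Mancini and K. Sandeep, On a semilinear elliptic equation in
$\mathbb H^n$, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 7 (2008), 635--671.

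\bibitem{McK} H. P. McKean, An upper bound to the spectrum of $\Delta$ on a
manifold of negative curvature, \emph{J. Differential Geom.} 4 (1970), 359--366.

\bibitem{SV} R. Servadei and E. Valdinoci, The Brezis--Nirenberg result for the
fractional Laplacian, \emph{Trans. Amer. Math. Soc.} 367 (2015), 67--102.

\bibitem{Yau} S.-T. Yau, Isoperimetric constants and the first eigenvalue of a
compact Riemannian manifold, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 8 (1975),
487--507.

\end{thebibliography}

\end{document}
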